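# When is the standard t-structure singly compactly generated?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all quasi-compact quasi-separated schemes, algebraic spaces, and algebraic stacks with quasi-finite separated diagonal whose standard aisle is generated by one compact object. For an algebraic space, this happens exactly when every nonzero quasi-coherent sheaf has a nonzero global section, and the structure sheaf is then a generator. We also measure the failure: for a proper stack with finite diagonal over a field, the best singly compactly generated aisle misses the standard one by exactly $\dim X$ shifts. Finally, an algebraic space whose category of quasi-coherent sheaves has a generator of finite type is quasi-affine.

## 1. Introduction

All schemes, algebraic spaces and algebraic stacks are quasi-compact and quasi-separated, and all sheaves are quasi-coherent. Call a stack *admissible* if its diagonal is quasi-finite and separated. This includes all algebraic spaces and all separated Deligne–Mumford stacks, tame or not.

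Write $D(X)=D_{\rm qc}(X)$. For compact $P$, let $\langle P\rangle$ be the smallest cocomplete aisle containing $P$. Define the *defect*
$$\delta(X)=\inf\{q\ge0:\ D^{\le -q}(X)\subseteq\langle P\rangle\subseteq D^{\le0}(X)\text{ for some compact }P\}.$$
The standard aisle is singly compactly generated exactly when $\delta(X)=0$.

### Previous results

- Neeman proved that $\delta(X)<\infty$ for schemes [N, Theorem 3.2].
- Bhaduri, De Deyn, Hrbek, Lank and Manali-Rahul proved that $\delta(X)\ge1$ for tame Deligne–Mumford stacks of positive dimension that are proper over a field. They proved the same for algebraic spaces that are proper but not finite over a Noetherian base [B+, Theorem 3.8, Proposition 3.11].
- Rossanigo [Ro, Theorem 1.1] states that a scheme with an ample family of line bundles has $\delta=0$ if and only if it is quasi-affine. He asks whether any non-quasi-affine scheme has $\delta=0$. His proof uses work of Deshmukh, Hogadi and Mathur [DHM]. They showed that the existence of a vector bundle generating $\operatorname{Qcoh}(X)$ (the *1-resolution property*) forces quasi-affineness, given an ample family, or given normality and mild further hypotheses.
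- On a different problem, Ito and Olander [IO] characterized the Noetherian schemes for which $\mathcal O_X$ generates the triangulated category $D(X)$. Jiang and Stevenson [JS] gave further characterizations.

### New results

A sheaf $G$ is a *weak generator* if $\operatorname{Hom}(G,F)\ne0$ for every sheaf $F\neq0$.

A stack *has enough functions* if, for every integral closed substack $Z$ and every nonempty open $U\subseteq Z$, there is $f\in\Gamma(Z,\mathcal O_Z)$ with $\emptyset\ne Z_f\subseteq U$.

An *affine flag* on an algebraic space is a chain of closed subspaces $X=Z_0\supseteq\dots\supseteq Z_n=\emptyset$, where $Z_{i+1}=V(f_i)$ for some $f_i\in\Gamma(Z_i,\mathcal O_{Z_i})$ with $(Z_i)_{f_i}$ affine (possibly empty).

**Theorem A.** *Let $X$ be admissible, and let $\pi\colon Y\to X$ be any finite, finitely presented surjection from a scheme (one always exists). The following are equivalent.*

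- (a) *$D^{\le0}(X)$ is singly compactly generated.*
- (b) *$X$ has a weak generator of finite type.*
- (c) *$X$ has enough functions.*
- (d) *$Y$ has an affine flag.*

*If $X$ is an algebraic space, they are also equivalent to each of the following.*

- (e) *$X$ has an affine flag.*
- (f) *Every nonzero sheaf on $X$ has a nonzero global section.*
- (g) *$D^{\le0}(X)=\langle\mathcal O_X\rangle$.*
- (h) *$\mathcal O_X$ generates $D(X)$.*

*The implications* (a)⇒(b)⇒(c) *hold for all stacks, admissible or not.*

In a Noetherian setting, (a)⇔(b) is stated in [B+, Lemma 3.4]. For Noetherian schemes, (c)⇔(h) is the result of Ito and Olander. We prove all implications independently. The main new point is the equivalence of (a) with the geometric conditions and with (g).

The global functions on an integral stack proper over a field form a field. So (a)⇒(c) already shows that a proper stack with $\delta=0$ has a finite discrete underlying space. This removes both "tame" and "Deligne–Mumford" from the main theorem of [B+].

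The next theorem replaces their inequality $\delta\ge1$ by the exact value. Dimension means the Krull dimension of the underlying space.

**Theorem B.** *Let $X$ be a nonempty Noetherian admissible stack.*

1. *$\delta(X)\le\dim X$.*
2. *Let $X\to S$ be a morphism of finite type to a Noetherian algebraic space, with maximal fibre dimension $d$. If $\delta(S)=0$, for instance if $S$ is affine, then $\delta(X)\le d$. If the morphism is proper, then $\delta(X)\ge d$.*
3. *If $X$ is separated and of finite type over a field, then $\delta(X)=\dim X$ if and only if some irreducible component of maximal dimension is proper.*

Theorem A answers Rossanigo's question affirmatively. In fact, Example 5.1 is a smooth quasi-projective surface with $\delta=0$ that is not quasi-affine, so [Ro, Theorem 1.1] is incorrect as stated. Its argument does apply to generation under colimits alone, without extensions. For that notion we remove the ample family hypothesis.

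**Theorem C.** *For an algebraic space $X$, the following are equivalent.*

1. *$X$ is a quasi-affine scheme.*
2. *The $\infty$-category $D^{\le0}(X)$ is generated under colimits by one perfect complex.*
3. *The abelian category $\operatorname{Qcoh}(X)$ has a generator of finite type.*

In particular, every algebraic space with the 1-resolution property is quasi-affine, without the additional hypotheses of [DHM].

## 2. Conventions and quoted results

Functors applied to complexes are derived. We write $\mathcal H^i$ for cohomology sheaves, and $D_T(X)$ for the complexes supported on a closed subset $T$.

For compact $P$, the right orthogonal of $\langle P\rangle$ is
$$P^\perp=\{E:\operatorname{Ext}^i(P,E)=0\text{ for all }i\le0\}$$
by [AJS, Lemma 3.1, Theorem A.1]. An aisle is the left orthogonal of its right orthogonal. Hence
$$\delta(X)\le q\iff P^\perp\subseteq D^{\ge1-q}(X)\text{ for some compact }P\in D^{\le0}(X).\tag{2.1}$$

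We use the following results.

**(R1)** Every sheaf on a stack is the directed union of its subsheaves of finite type [Ry2].

**(R2)** An admissible stack receives a finite, finitely presented surjection from a scheme. It is also a limit, with affine transition maps, of Noetherian admissible stacks, which can be taken to be algebraic spaces if it is one. In limits with affine transition maps, functions, finitely presented finite morphisms, affineness and emptiness descend to a finite stage [Ry1, Theorems B–D, Appendix B]. An algebraic space receiving a finite surjection from an affine scheme is affine (Chevalley's theorem, [Ry1, Theorem 8.1]).

**(R3)** The following are in [HR1, Theorem A, §§2–5].

- Compact objects are perfect.
- For representable $g$, the functor $g_*$ preserves coproducts and has a right adjoint $g^\times$. In particular, $g^*$ preserves compact objects. For affine $g$, the functor $g_*$ is t-exact and conservative.
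- If $X$ is Noetherian and admissible, each $D_T(X)$ is generated by objects compact in $D(X)$.
- A representable étale map of Noetherian stacks that is an isomorphism over $T_{\rm red}$ induces a t-exact equivalence on complexes supported on $T$.

**(R4)** Let $X$ be Noetherian and admissible. For $G\in D^b_{\rm coh}(X)$ and any $m$, there is a map $P\to G$ with $P$ compact and cone in $D^{\le -m}(X)$ [HLLP, Theorem A]. For schemes this is due to Lipman and Neeman.

**(R5)** Let $X$ be Noetherian and admissible. There are a finite flat surjection $V\to W$ with $V$ affine, and a representable étale Nisnevich covering $W\to X$ of finite type [H, Theorem B.5]. By the existence of splitting sequences [HR2, §3], every nonempty reduced closed substack of $X$ has a nonempty open subset over which $W\to X$ has a section.

## 3. Weak generators and functions

The key step is to extract functions from a weak generator.

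**Proposition 3.1.** *A stack with a weak generator $G$ of finite type has enough functions.*

*Proof.* By adjunction, $G$ restricts to a weak generator on every closed substack. So assume $X$ is integral, and let $U\subseteq X$ be a nonempty open. Every nonzero ideal of $\mathcal O_X$ is the unit ideal on some nonempty open. Consequently, an ideal that vanishes on a nonempty open is zero.

Choose $\varphi\colon G\to\mathcal O^{\oplus r}$ that is surjective over some nonempty open, with $r\ge0$ maximal. A maximum exists because $G$ is of finite type.

Every $\psi\colon G\to\mathcal O$ factors through $G'=\operatorname{im}\varphi$. Otherwise $\psi(\ker\varphi)$ would be a nonzero ideal, and $(\varphi,\psi)$ would be surjective over a nonempty open.

Let $I$ be the ideal of the reduced complement of $U$. By (R1), choose a nonzero ideal of finite type
$$J\subseteq I\cap\operatorname{Ann}(\mathcal O^{\oplus r}/G').$$
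Then $J^{\oplus r}\subseteq G'$, with equality on a nonempty open. Since $J^2\neq0$, there is a nonzero map $G\to J^2$. It factors through $G'$, and its restriction to $J^{\oplus r}$ is nonzero. We obtain a nonzero map
$$u\colon J\to J^2\subseteq J.$$

Pull back along a smooth surjection $\operatorname{Spec}A\to X$. The Cayley–Hamilton theorem gives
$$u^n+a_1u^{n-1}+\dots+a_n=0,\qquad a_i\in J_A.$$
For $a,y\in J_A$ we have $a\,u^k(y)=u^k(ay)=u^k(a)\,y$. So on this chart $u^n$ is multiplication by $-\sum_i u^{n-i}(a_i)\in J_A$.

The map $J\to\mathcal End(J)$ is injective, and $u^n$ lies locally in its image. Therefore $u^n$ is multiplication by some $f\in\Gamma(X,J)$. On the nonempty open where $u(J)=J=\mathcal O$, the function $f$ is a unit. Since $J\subseteq I$, we get $\emptyset\ne X_f\subseteq U$. ∎

**Lemma 3.2.** *Let $\pi\colon Y\to X$ be a finite, finitely presented surjection from a scheme to a stack.*

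1. *If $X$ has enough functions, so does $Y$.*
2. *If $X$ is Noetherian, then $\dim Y=\dim X$.*
3. *$\mathcal Hom(\pi_*\mathcal O_Y,F)\ne0$ for every sheaf $F\ne0$.*

*Proof.* We first show that $\pi(W')\ne\pi(W)$ whenever $W'\subsetneq W$ are closed in $Y$ and $W$ is irreducible. Give these sets and their images the reduced structure. Take a smooth map $U\to\pi(W)$ from a nonempty affine scheme, and a generic point $u$ of $U$.

If $\pi(W')=\pi(W)$, some $w\in W'_U$ lies over $u$. Since $W_U\to U$ is finite, $w$ has no proper generization in $W_U$. Since $W_U\to W$ is flat, $w$ maps to the generic point of $W$. That point is not in $W'$, a contradiction.

For (1), choose a nonzero function on $\pi(W)$ that vanishes on $\pi(W')$, and pull it back to $W$.

For (2), strict chains of irreducible closed subsets have strict images by the above. Chains also lift, since $\pi$ is closed and surjective.

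Part (3) is local. We must show that $\operatorname{Hom}_A(M,N)\ne0$ when $M$ is finitely presented with full support and $N\ne0$. Passing to a cyclic submodule of $N$ and changing rings, assume $N=A$. Take a presentation $A^m\to A^n\to M\to0$. Its ideal of $n\times n$ minors is nilpotent, so it has nonzero annihilator. By McCoy's theorem, the transposed map $A^n\to A^m$ has nonzero kernel. ∎

**Proposition 3.3.** *For an algebraic space,* (c)⇒(e)⇒(f).

*Proof.* We prove (e)⇒(f) by induction on the length of the flag. Put $f=f_0$, and let $F\ne0$. If $F|_{X_f}\ne0$, then $\Gamma(X,F)_f=\Gamma(X_f,F)\ne0$. Otherwise $\ker(f\colon F\to F)$ is a nonzero sheaf on $Z_1$, and induction applies.

Now suppose $X$ has enough functions but no affine flag. By (R2), a flag on the intersection of a chain of closed subspaces descends to a member of the chain. By Zorn's lemma, there is therefore a minimal closed subspace $Z$ with no flag. It is nonempty, so it contains a nonempty affine open $U$ [St, Tag 06NH]. Let $I\ne0$ be the ideal of the reduced complement of $U$ in $Z$.

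We claim that $\Gamma(Z,I)\neq0$. If $Z$ is integral, this is the hypothesis.

Otherwise there are nonzero ideals $I_1,I_2\subseteq\mathcal O_Z$ with $I_1I_2=0$. (In the nonreduced case, use (R1) to find a nonzero nilpotent ideal.) Either $I$ is killed by $I_2$, or $I_2I$ is a nonzero subsheaf killed by $I_1$. Both $V(I_1)$ and $V(I_2)$ have flags by minimality, so the claim follows from (e)⇒(f).

Take $0\ne f\in\Gamma(Z,I)$. Then $Z_f=U_f$ is affine, and $V(f)$ has a flag by minimality. Thus $Z$ has a flag, a contradiction. ∎

## 4. Detecting boundedness

A weak generator detects the lowest cohomology sheaf of a complex. The next result ensures that there is a lowest one. For schemes it follows from [N], and a similar gluing argument for algebraic spaces appears in [GL, Appendix]. We give a proof that includes wild stacks.

**Proposition 4.1.** *An admissible stack $X$ has a compact $C\in D^{\le0}(X)$ such that every $E\in D(X)$ with $\operatorname{RHom}(C,E)$ bounded below is itself bounded below.*

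*Proof.* The property passes from $C$ to $g^*C$ for affine $g$. So by (R2) we may assume $X$ is Noetherian.

Say that a compact object of $D_T(X)$ *controls* $T$ if it has the stated detection property for all $E\in D_T(X)$. We show by Noetherian induction that every closed $T$ is controlled. A shift then places the object in $D^{\le0}$. Let $T\ne\emptyset$, with its reduced structure.

*Step 1: a nonempty open part of $T$.* Take $V\to W\to X$ as in (R5), with a section over a nonempty open $T^\circ\subseteq T$. Put $Z=T\setminus T^\circ$, and let $j\colon U=X\setminus Z\to X$ be the inclusion.

The section is an open immersion into $W\times_XT^\circ$. Removing its complement from $W\times_XU$ gives an étale map $W'\to U$ that is an isomorphism over $T^\circ$. By (R3), controlling $T^\circ$ in $U$ is equivalent to controlling it in $W'$.

Let $\rho\colon V'\to W'$ be the restricted finite flat cover, so that $V'$ is open in $V=\operatorname{Spec}A$. Choose $a_1,\dots,a_r\in A$ cutting out $\rho^{-1}(T^\circ)$ in $V'$. Let $K$ be their Koszul complex. We have
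$$\rho_*\rho^\times E=(\rho_*\mathcal O_{V'})^\vee\otimes E.$$
So $\rho^\times$ preserves coproducts, respects supports, and reflects boundedness below. In particular, $\rho_*(K|_{V'})$ is compact.

Let $E\in D_{T^\circ}(W')$, and put $M=R\Gamma(V',\rho^\times E)$. Then $M[1/a_k]=0$ for every $k$, and
$$\operatorname{RHom}(\rho_*(K|_{V'}),E)=K^\vee\otimes_AM.$$
Suppose this complex is bounded below.

In general, if $N[1/a]=0$ and the fibre of $a\colon N\to N$ is bounded below, then $N$ is bounded below. Indeed, $a$ is both injective and locally nilpotent on $H^i(N)$ for $i\ll0$. Applying this $r$ times shows that $M$ is bounded below. Hence so are $\rho^\times E=\widetilde M|_{V'}$ and $E$.

We have thus found an object $C_U$ controlling $T^\circ$ in $U$.

*Step 2: gluing.* By induction, some $C_Z$ controls $Z$. By (R3) and the Thomason–Neeman localization theorem, there is a compact $C'\in D_T(X)$ with $j^*C'\cong C_U\oplus C_U[1]$.

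Suppose $E\in D_T(X)$ and $\operatorname{RHom}(C'\oplus C_Z,E)$ is bounded below. Consider the triangle
$$E'\to E\to j_*j^*E,\qquad E'\in D_Z(X).$$
Since $\operatorname{RHom}(C_Z,E')=\operatorname{RHom}(C_Z,E)$, the complex $E'$ is bounded below. Hence so is $\operatorname{RHom}(C',E')$. The triangle now shows that $\operatorname{RHom}(j^*C',j^*E)$ is bounded below. Therefore $j^*E$ is bounded below, and so is $E$. Thus $C'\oplus C_Z$ controls $T$. ∎

## 5. Proof of Theorem A

**(a)⇒(b).** This is the observation in [B+, Lemma 3.4]. If $\langle P\rangle=D^{\le0}(X)$, then $G=\mathcal H^0(P)$ is of finite type. A nonzero sheaf $F$ is not in $P^\perp$, and $\operatorname{Ext}^{<0}(P,F)=0$. So $\operatorname{Hom}(G,F)=\operatorname{Hom}(P,F)\neq0$.

**(b)⇒(c)** is Proposition 3.1. Neither implication uses admissibility.

**(c)⇒(d)** follows from Lemma 3.2(1) and Proposition 3.3.

**(d)⇒(a).** Put $G=\pi_*\mathcal O_Y$. For $F\ne0$, the sheaf $\mathcal Hom(G,F)$ is the pushforward of a sheaf on $Y$, and it is nonzero by Lemma 3.2(3). By Proposition 3.3 it has a nonzero section. So $G$ is a weak generator.

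By (R2), $\pi$ is the base change of a finite map $\pi_0\colon Y_0\to X_0$ along an affine map $g\colon X\to X_0$, with $X_0$ Noetherian and admissible. Apply (R4) to $\pi_{0*}\mathcal O_{Y_0}$ and pull back along $g$. This gives a compact $P\in D^{\le0}(X)$ with $\mathcal H^0(P)=G$.

Take $C$ from Proposition 4.1. A nonzero $E\in(P\oplus C)^\perp$ is bounded below. If its lowest cohomology sheaf is in degree $m$, then
$$\operatorname{Ext}^m(P,E)=\operatorname{Hom}(G,\mathcal H^mE)\ne0.$$
So $m\ge1$, and (2.1) gives (a).

Now let $X$ be an algebraic space. We have (c)⇒(e)⇒(f)⇒(b), so (a)–(f) are equivalent. Clearly (g)⇒(h). It remains to prove (e)⇒(h), (e)⇒(g) and (h)⇒(c).

**(e)⇒(h).** Flags descend to a Noetherian approximation, and (h) ascends along affine maps. So assume $X$ is Noetherian.

Let $E\neq0$, and choose $i$ maximal such that $E$ is supported on $Z=Z_i$. Put $f=f_i$ and $U=X\setminus Z_{i+1}$. After a shift, $\mathcal H^0(E)|_U\ne0$. We show that $H^0(X,E)\ne0$. Since $X$ has finite cohomological dimension, we may truncate and assume $E$ is bounded below.

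We have $D(X)=D(\operatorname{Qcoh}X)$ by [St, Tag 09TN]. By the Artin–Rees lemma, the injective hull of a sheaf supported on $Z$ is supported on $Z$. Hence $E$ is represented by a complex $E^\bullet$ of sheaves supported on $Z$.

Choose a coherent $F\subseteq\ker(E^0\to E^1)$ whose map to $\mathcal H^0(E)$ is nonzero over $U$. It is a sheaf on some nilpotent thickening $Z'\subseteq X$ of $Z$.

A power of $f$ lifts to a function $f'$ on $Z'$, by the following classical argument. Thickenings of affine schemes are affine, so by induction we may assume the ideal $N$ of $Z$ in $Z'$ has square zero. The obstruction map $\partial\colon\Gamma(Z,\mathcal O_Z)\to H^1(Z,N)$ is a derivation, and $H^1(Z,N)_f=H^1(Z_f,N)=0$. So $\partial(f^m)=mf^{m-1}\partial f=0$ for large $m$.

Now $Z'\cap U=Z'_{f'}$ is affine, and $\Gamma(U,F)=\Gamma(X,F)_{f'}$. So the global sections of $F$ generate $F|_U$. Some composite $\mathcal O_X\to F\to E$ is therefore nonzero on $\mathcal H^0$.

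**(e)⇒(g).** By (h), the object $C$ of Proposition 4.1 lies in the thick subcategory generated by $\mathcal O_X$. So every $E\in\mathcal O_X^\perp$ is bounded below. If $E\neq 0$, applying (f) to its lowest cohomology sheaf gives $E\in D^{\ge1}(X)$.

**(h)⇒(c).** We use the standard cell-attachment construction for modules over a coconnective algebra. Let $Z\subseteq X$ be integral and closed. It suffices to show that every nonzero ideal $I\subseteq\mathcal O_Z$ has a nonzero section. Suppose $\Gamma(Z,I)=0$.

Let $k$ be the fraction field of $A=\Gamma(Z,\mathcal O_Z)$. Put $Z'=Z\otimes_Ak$ and $M_0=I\otimes_Ak$. Since $Z'\to X$ is affine, $\mathcal O_{Z'}$ generates $D(Z')$. By flat base change, $H^0(Z',\mathcal O)=k$ and $H^{\le0}(Z',M_0)=0$.

Given $M_n$ with $H^{\le0}(Z',M_n)=0$, form the evaluation triangle
$$F_n=\bigoplus_{i\ge1}H^i(Z',M_n)\otimes_k\mathcal O[-i]\longrightarrow M_n\longrightarrow M_{n+1}.$$
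On $H^i(Z',-)$, the first map is surjective for all $i$ and bijective for $i\le1$. So $H^{\le0}(Z',M_{n+1})=0$, and the second map is zero on hypercohomology. Thus $\operatorname{hocolim}M_n$ has no hypercohomology, and so it is zero.

The generic point of $Z$ gives a map $\eta\colon\operatorname{Spec}K\to Z'$, and there is a nonzero map $M_0\to\eta_*K$. Since $\operatorname{Hom}(F_n,\eta_*K)=0$, it extends successively to every $M_n$. It therefore factors through $\operatorname{hocolim}M_n=0$, a contradiction. ∎

**Example 5.1.** Blow up the origin of $\operatorname{Spec}k[x,y]$. Remove the point where the exceptional curve meets the strict transform of $\{x=0\}$. The resulting surface $X$ is smooth and quasi-projective. It is due to de Jong, and it appears in [IO] and [JS, §6] as an example of (h).

The surface is not quasi-affine, since $\Gamma(X,\mathcal O_X)=k[x,y]$ does not separate points of the exceptional curve. However, $X_x=\operatorname{Spec}k[x^{\pm1},y]$ and $V(x)\cong\mathbb A^1\sqcup\mathbb G_m$ are affine. So $X$ has an affine flag, and $D^{\le0}(X)=\langle\mathcal O_X\rangle$.

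Since this contradicts [Ro, Theorem 1.1], here is a direct check. Let $E\in\mathcal O_X^\perp$. Inverting $x$ gives $E|_{X_x}\in D^{\ge1}$. The fibre of $x\colon E\to E$ lies in $\mathcal O_X^\perp$ and is pushed forward from the affine scheme $V(x)$, so it also lies in $D^{\ge1}$. For $i\le0$, multiplication by $x$ on $\mathcal H^i(E)$ is thus both locally nilpotent and injective. Hence $\mathcal H^i(E)=0$.

The step that fails in [Ro] is Remark 2.6. An object that generates under colimits *and extensions* need not give a generator of the heart.

## 6. Proof of Theorem B

In this section all stacks are Noetherian and admissible. Note that $\delta(\emptyset)=0$.

Call $G\in D^b_{\rm coh}(X)\cap D^{\le0}(X)$ a *$q$-test* if, for every $E\in D^{\ge0}(X)$,
$$\operatorname{Ext}^{\le q}(G,E)=0\implies\mathcal H^0(E)=0.$$
By shifting, a $q$-test satisfies, for every bounded below $E$,
$$\operatorname{Ext}^{\le n}(G,E)=0\implies E\in D^{\ge n-q+1}(X).\tag{6.1}$$

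**Lemma 6.1.** *For $q\geq0$, we have $\delta(X)\le q$ if and only if $X$ has a $q$-test.*

*Proof.* An object $P$ as in (2.1) is a $q$-test, because $\operatorname{Ext}^{\le q}(P,E)=0$ means $E[q]\in P^\perp$.

Conversely, let $G$ be a $q$-test. By (R4), choose a compact $P$ and a map $P\to G$ with cone in $D^{\le-q-2}$. For $E\in D^{\ge0}$ and $i\le q$, we have $\operatorname{Ext}^i(G,E)\cong\operatorname{Ext}^i(P,E)$. So $P$ is a $q$-test. With $C$ from Proposition 4.1, (6.1) gives $(P\oplus C)^\perp\subseteq D^{\ge1-q}$. ∎

For a finite map $\pi\colon Y\to X$ and $E\in D^{\ge m}(X)$, adjunction gives
$$\pi^\times E\in D^{\ge m}(Y),\qquad \pi_*\mathcal H^m(\pi^\times E)=\mathcal Hom(\pi_*\mathcal O_Y,\mathcal H^mE).\tag{6.2}$$

**Lemma 6.2.**

1. *If $g\colon Y\to X$ is affine or an open immersion, then $\delta(Y)\le\delta(X)$. In particular, quasi-affine schemes have defect $0$.*
2. *If $\pi\colon Y\to X$ is a finite surjection from a scheme, then $\delta(Y)=\delta(X)$. In particular, the defect of a scheme is the maximum of the defects of its reduced irreducible components.*
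3. *If $Z$ is a closed subscheme of a scheme $X$, with complement $U$, then $\delta(X)\le\delta(Z)+\delta(U)+1$.*
4. *If moreover $Z=V(f)$ for some $f\in\Gamma(X,\mathcal O_X)$, then $\delta(X)=\max(\delta(Z),\delta(U))$.*

*Proof.* (1) If $E\in(g^*P)^\perp$, then $g_*E\in P^\perp$. In both cases, $g_*E\in D^{\ge n}$ implies $E\in D^{\ge n}$. Apply (2.1).

(2) By (6.2) and Lemma 3.2(3), the pushforward of a $q$-test is a $q$-test. The other inequality is (1).

(3) and (4). Write $i\colon Z\to X$ and $j\colon U\to X$ for the inclusions. Let $G_Z$ be an $a$-test on $Z$ and $G_U$ a $b$-test on $U$. Extend $G_U$ to $\widetilde G\in D^b_{\rm coh}(X)$, and truncate so that $\widetilde G\in D^{\le0}$. Put $q=a+b+1$ in case (3), and $q=\max(a,b)$ in case (4). We show that $G=i_*G_Z\oplus\widetilde G$ is a $q$-test.

Let $E\in D^{\ge0}$ satisfy $\operatorname{Ext}^{\le q}(G,E)=0$. Form the triangle $E'\to E\to j_*j^*E$. Then $\operatorname{Ext}^{\le q}(G_Z,i^\times E')=0$, so $i^\times E'\in D^{\ge q-a+1}$ by (6.1).

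A nonzero sheaf supported on $Z$ has a nonzero subsheaf killed by the ideal of $Z$. So (6.2) gives $E'\in D^{\ge q-a+1}$, and in particular $\mathcal H^0(E')=0$. It remains to prove $\operatorname{Ext}^{\le b}(G_U,j^*E)=0$, since then $\mathcal H^0(j^*E)=0$ and hence $\mathcal H^0(E)=0$.

In case (3), we have $E'\in D^{\ge b+2}$. So for $n\le b$ the outer terms vanish in the exact sequence
$$\operatorname{Ext}^n(\widetilde G,E)\to\operatorname{Ext}^n(G_U,j^*E)\to\operatorname{Ext}^{n+1}(\widetilde G,E').$$

In case (4), $R\mathcal Hom(\widetilde G,E)$ has quasi-coherent cohomology. So $\operatorname{Ext}^n(G_U,j^*E)=\operatorname{Ext}^n(\widetilde G,E)_f=0$ for $n\le q$. The reverse inequality in (4) follows from (1). ∎

We now prove Theorem B. Choose a finite surjection from a scheme onto $X$. By Lemmas 6.2(2) and 3.2(2), passing to this scheme preserves the defect, the dimension and the fibre dimensions. It also preserves properness over $S$.

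In part 3, the components of maximal dimension of the cover map onto those of $X$, and each of the latter is hit. Such a component is proper exactly when its image is. **So we may assume $X$ is a scheme.**

**Part 1.** Assume $\dim X$ is finite, and induct on it. In dimension zero, $X$ is affine. In general we may assume $X$ is integral. The complement of a nonempty affine open then has smaller dimension, and Lemma 6.2(3) applies.

**Part 2, upper bound.** By Theorem A, $S$ has an affine flag. Applying Lemma 6.2(4) to the pullbacks of its functions reduces us to $S=\operatorname{Spec}A$.

We use induction on $d$ and, for fixed $d$, Noetherian induction on $S$. We may assume that $X$ and $S$ are integral and that $X\to S$ is dominant. Let $U\subseteq X$ be a nonempty affine open, with reduced complement $Z$.

The generic fibre of $Z\to S$ has dimension less than $d$, and it is empty if $d=0$. By constructibility of fibre dimension, the same holds for all fibres over $S_f$, for some $0\ne f\in A$.

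If $d=0$, then $X_f=U_f$ is affine. If $d>0$, then induction on $d$ and Lemma 6.2(3) apply. In both cases $\delta(X_f)\le d$. Noetherian induction gives $\delta(X\otimes_AA/f)\le d$. Now apply Lemma 6.2(4).

**Part 2, lower bound.** Every map $\operatorname{Spec}k\to S$ from a field is affine [St, Tag 09TF]. By Lemma 6.2(1), we may therefore assume $X$ is proper of dimension $d$ over $k$.

By Chow's lemma, there is $h\colon X'\to X$, with $X'$ integral and projective, that is birational onto a $d$-dimensional component. Let $L$ be ample on $X'$. Let $\omega^\bullet\in D^{\ge-d}(X')$ be the dualizing complex of $X'$ over $k$. Put
$$E_n=h_*(\omega^\bullet\otimes L^{-n})[-d]\in D^{\ge0}(X).$$
The sheaf $\mathcal H^0(E_n)$ is nonzero at the generic point of that component.

For any perfect $P\in D^{\le0}(X)$, duality gives
$$\operatorname{Ext}^i(P,E_n)\cong H^{d-i}(X',h^*P\otimes L^n)^\vee.$$
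By Serre vanishing, this is zero for all $i<d$ once $n$ is large. Then $E_n[d-1]\in P^\perp$ has nonzero cohomology in degree $1-d$. By (2.1), $\delta(X)\ge d$.

**Part 3.** This is an analogue of Lichtenbaum's theorem on cohomological dimension. Put $d=\dim X$. A proper component of dimension $d$ forces $\delta(X)=d$, by parts 1 and 2 and Lemma 6.2(2).

For the converse, it suffices to prove the following by induction on $d$: *an integral, separated, nonproper $k$-scheme $X$ of finite type and dimension $d$ has $\delta(X)\le d-1$.*

We may assume $k$ is algebraically closed. Indeed, a perfect complex satisfying (2.1) on $X_{\bar k}$ descends to $X_{k'}$ for some finite extension $k'/k$. It satisfies (2.1) there by faithfully flat base change. So $\delta(X)=\delta(X_{k'})\le\delta(X_{\bar k})$. Moreover, every component of $X_{\bar k}$ surjects onto $X$, and so is nonproper.

A nonproper curve is affine, so let $d\ge2$. By Nagata compactification and Lemma 6.2(2), we may assume $X$ is open in a normal proper variety $\overline X$. Choose a closed point $p\in\overline X\setminus X$. Choose a birational map $h\colon X'\to\overline X$ from a projective variety, and a closed point $p'$ over $p$. By normality, $h$ is an isomorphism outside a closed set $B\subset\overline X$ of dimension at most $d-2$.

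In a projective embedding of $X'$, the quadrics through $p'$ define an immersion of $X'\setminus\{p'\}$. By Bertini's theorem, a general such quadric section $H$ is irreducible away from $p'$. Since $H$ has pure dimension $d-1\geq1$, it is irreducible.

Put $Z=X\cap(B\cup h(H))$. Then $X\setminus Z$ is isomorphic to an open subscheme of the affine scheme $X'\setminus H$, so it has defect $0$.

The only possible component of $Z$ of dimension $d-1$ is $X\cap h(H)$. If it occurs, it is not proper, because it is dense in $h(H)$ and omits $p$. By induction and part 1, $\delta(Z)\le d-2$. Lemma 6.2(3) gives $\delta(X)\le d-1$. ∎

For example, $\delta(\mathbb P^n_{\mathbb Z})=\delta(\mathbb P^n_k)=n$. For $n\ge1$, the complement of a rational point in $\mathbb P^n_k$ has defect $n-1$.

## 7. Proof of Theorem C

**1⇒2.** Let $j\colon X\to\operatorname{Spec}A$ be an open immersion. The functor $j^*\colon D^{\le0}(A)\to D^{\le0}(X)$ preserves colimits. It is essentially surjective, because $E\cong j^*\tau^{\le0}j_*E$. Since $A$ generates $D^{\le0}(A)$ under colimits, $\mathcal O_X$ generates $D^{\le0}(X)$ under colimits.

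**2⇒3.** Let $P$ be the generator. The functor $\mathcal H^0\colon D^{\le0}(X)\to\operatorname{Qcoh}(X)$ preserves colimits. So every sheaf is a quotient of a sum of copies of $\mathcal H^0(P)$, which is of finite type.

**3⇒1.** Let $G$ be a generator of finite type. Call an open $U\subseteq X$ *small* if the following holds: whenever $X'\to X$ is affine, $t\in\Gamma(X',\mathcal O)$, and $X'_t$ lies over $U$, the space $X'_t$ is affine. Affine opens are small.

*Claim. If a point $x\colon\operatorname{Spec}k\to X$ lies in a small open $U$, then $x\in X_f\subseteq U$ for some $f\in\Gamma(X,\mathcal O_X)$.*

Let $I$ be the ideal of the reduced complement of $U$. Let $Q$ be the quotient of the $k$-vector space $x^*G$ by the common kernel of all $x^*\varphi$, for $\varphi\in\operatorname{Hom}(G,\mathcal O_X)$. This space is finite-dimensional, and $\operatorname{End}(G)$ acts on it. It is nonzero because $G$ generates $\mathcal O_X$.

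The set $\Lambda=\operatorname{Hom}(G,IG)\subseteq\operatorname{End}(G)$ is closed under composition. Since $G$ generates $IG$, and $IG=G$ over $U$, we have
$$\sum_{u\in\Lambda}u(Q)=Q.$$
By Levitzki's theorem, a semigroup of nilpotent matrices is simultaneously strictly triangularizable. So some $u\in\Lambda$ is not nilpotent on $Q$, that is, $Q[u^{-1}]\ne0$.

Let a variable $t$ act on $G$ through $u$, and put
$$X'=\operatorname{Spec}_X\bigl(\mathcal O_X[t]/\operatorname{Ann}_{\mathcal O_X[t]}G\bigr).$$
The annihilator is quasi-coherent because $G$ is of finite type. By Cayley–Hamilton, a power of $t$ lies locally in $I\mathcal O_{X'}$. So $X'_t$ lies over $U$, and is therefore affine.

Regard $G$ as a sheaf on $X'$. Since $\Gamma(X'_t,G)=\Gamma(X,G)[u^{-1}]$, the global sections of $G$ generate $G[u^{-1}]$ as an $\mathcal O_X[t^{\pm1}]$-module. Hence some $s\in\Gamma(X,G)$ has nonzero image in $Q[u^{-1}]$.

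Then $u(s)\in\Gamma(X,IG)$ has nonzero image in $Q$. So for some $\varphi\colon G\to\mathcal O_X$, the function $f=\varphi(u(s))\in\Gamma(X,I)$ does not vanish at $x$. This proves the claim.

The open $X_f$ in the claim is affine, by smallness. So if every point has a small neighbourhood, then $X$ is a scheme on which $\mathcal O_X$ is ample, that is, a quasi-affine scheme. This settles the case of schemes.

For an algebraic space, choose a finite surjection $\pi\colon Y\to X$ from a scheme. Since $\pi$ is affine, the sheaf pullback of $G$ generates $\operatorname{Qcoh}(Y)$. So $Y$ is quasi-affine, and the finite set $\pi^{-1}(x)$ lies in an affine open $V\subseteq Y$. Put $U=X\setminus\pi(Y\setminus V)$, an open neighbourhood of $x$.

If $X'\to X$ is affine and $X'_t$ lies over $U$, then $X'_t\times_XY=(X'\times_XV)_t$ is affine. By Chevalley's theorem (R2), $X'_t$ is affine. Thus $U$ is small, and the proof is complete. ∎

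## References

[AJS] L. Alonso Tarrío, A. Jeremías López, M. J. Souto Salorio, *Construction of t-structures and equivalences of derived categories*, Trans. Amer. Math. Soc. 355 (2003).

[B+] A. Bhaduri, T. De Deyn, M. Hrbek, P. Lank, K. Manali-Rahul, *Nonexistence of singly compactly generated t-structures for schemes*, arXiv:2511.01622.

[DHM] N. Deshmukh, A. Hogadi, S. Mathur, *Quasi-affineness and the 1-resolution property*, arXiv:1809.05270.

[GL] E. Guisado Villalgordo, P. Lank, *Relative Fourier–Mukai theory for algebraic spaces*, arXiv:2609.01298.

[H] J. Hall, *The Balmer spectrum of a tame stack*, arXiv:1411.6295.

[HLLP] J. Hall, A. Lamarche, P. Lank, F. Peng, *Compact approximation and descent for algebraic stacks*, arXiv:2504.21125.

[HR1] J. Hall, D. Rydh, *Perfect complexes on algebraic stacks*, Compos. Math. 153 (2017).

[HR2] J. Hall, D. Rydh, *Addendum: Étale dévissage, descent and pushouts of stacks*, arXiv:1712.07976.

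[IO] D. Ito, N. Olander, *A derived category analogue of the Nakai–Moishezon criterion*, preprint (2025).

[JS] A. Jiang, G. Stevenson, *Distributivity, affineness, and the structure sheaf*, arXiv:2604.18793.

[N] A. Neeman, *Bounded t-structures on the category of perfect complexes*, arXiv:2202.08861.

[Ro] G. Rossanigo, *Quasi-affine schemes and singly compactly generated t-structures*, arXiv:2606.19417.

[Ry1] D. Rydh, *Noetherian approximation of algebraic spaces and stacks*, J. Algebra 422 (2015).

[Ry2] D. Rydh, *Approximation of sheaves on algebraic stacks*, arXiv:1408.6698.

[St] The Stacks Project Authors, *The Stacks Project*.
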